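# Two-Temperature Ising Dynamics at Large Coordination Number: Where Universality Holds and Where It Fails

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We analyze the four local two-temperature dynamics of Tamayo, Alexander and Gupta on a square lattice with $n$ spins per site. Their model is $n=1$. We let $n\to\infty$ while the temperatures stay a finite distance apart. For the Metropolis spin dynamics we prove that the near-critical stationary state converges, with all moments, to the $\Phi^4_2$ measure, which is also the limit of the equilibrium Ising model. This happens although the mean-field equation is non-analytic and has non-Ising exponents. Both Glauber dynamics have the same limit. The Metropolis bond dynamics instead has a three-peaked magnetization distribution, with the finite-size signature of a first-order transition. We also show that, in this limit, a mixture of critical heat baths need not be critical.

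## 1. Introduction

A spin system driven by several heat baths has in general no known stationary distribution. Its critical behavior can therefore not be read off from a Hamiltonian, and even the simplest cases have been studied mainly by simulation.

Grinstein, Jayaprakash and He [1] argued from the $\epsilon$-expansion that spin-flip dynamics with up-down symmetry have equilibrium Ising critical behavior. Their argument assumes an analytic coarse-grained drift. Garrido, Labarta and Marro [2] introduced the two-temperature model on which this can be tested.

Tamayo, Alexander and Gupta [3] simulated its Metropolis spin version on lattices up to $128^2$ and found Ising values for the exponents and for Binder's cumulant. They left the other local dynamics open. They also conjectured that any mixture of critical temperatures and critical pairs is critical. The later evidence known to us is also numerical or approximate; see the review [4].

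Aron and Chamon [5] observed that competing baths can produce non-analytic Landau potentials. Jędrzejewski, Chmiel and Sznajd-Weron, and then Park and Noh [6], found discontinuous transitions for Metropolis dynamics with fluctuating neighborhoods. Mamede, Cleuren and Fiore [7] recently classified transitions in two-bath models. These are mean-field results.

Simon and Griffiths [8] obtained the $\Phi^4_2$ field from equilibrium Ising models with many spins per site. Mourrat and Weber [9] proved that the two-dimensional Ising–Kac Glauber dynamics converges to the $\Phi^4_2$ equation, and Hairer and Iberti [10] treated its Gibbs measure. These theorems concern reversible models with smooth rates. Hairer and Xu, and Furlan and Gubinelli [11], showed for continuum equations that the limiting coupling is a Gaussian average of the microscopic nonlinearity. We use this idea below.

Here we prove limit theorems for the stationary states of the irreversible dynamics of [3] at large coordination number. Section 2 defines the models. Section 3 proves universality for the Metropolis spin dynamics, and Section 4 treats the Metropolis bond dynamics. Section 5 covers the Glauber dynamics and the equilibrium model. Section 6 tests the many-temperature conjecture, and Section 7 summarizes what remains open.

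## 2. The competing dynamics

Take an $N\times N$ periodic square lattice, drawn with spacing $1/N$ in the unit torus. Each site carries $n$ spins, and each spin is coupled to the $4n$ spins on the adjacent sites. Let $m_x$ be the mean spin at $x$, let $A$ average over the four neighbors, and put $h=Am$. Flipping a spin $\sigma$ at $x$ costs energy $2\sigma h_x$.

The baths are described by a law $\rho$ for the inverse temperature, supported in a fixed interval $[0,B]$, with mean $b$ and variance $V$. For two baths, $\rho=p\delta_{\beta_1}+(1-p)\delta_{\beta_2}$. Both $\rho$ and $N$ depend on $n$.

At each attempted flip the spin sees a random field $y$:

- in the *spin* version, $y=\beta h_x$, with one $\beta$ drawn from $\rho$;
- in the *bond* version, $y=(4n)^{-1}\sum_j\beta_j\sigma_j$, with an independent $\beta_j$ for each neighbor.

Time is continuous. The flip rate is
$$g(\sigma h_x)=E\min(1,e^{-2\sigma y})\quad\text{(Metropolis)},\qquad g(\sigma h_x)=E(1-\tanh\sigma y)\quad\text{(Glauber)}.$$
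For $n=1$ these are the rates of [3], whose $J\beta$ is our $\beta/4$. For $V=0$ they are equilibrium rates. They are positive, so the stationary state is unique. We always run the process in that state.

The field $m$ is a Markov process with
$$dm_x=D(m_x,h_x)\,dt+dM_x,\qquad D(m,h)=(1-m)g(-h)-(1+m)g(h). \tag{1}$$
The $M_x$ are orthogonal martingales with jumps $\pm2/n$ and variance rate at most $8/n$.

Let $H_t=e^{2t(A-1)}$, let $\nabla$ be a nearest-neighbor difference, and let $\Pi$ subtract the spatial mean. We use the standard random-walk bounds, in the sup norm and for $j=1,2$,
$$\sum_{x'}H_t(x,x')^2\le \frac C{N^2}+\frac C{1+t},\qquad \|\nabla^jH_t\|\le \frac C{(1+t)^{j/2}},\qquad \|\Pi H_t\|\le Ce^{-ct/N^2}. \tag{2}$$
They give
$$\int_0^\infty\|\Pi H_t\|\,dt\le CN^2,\qquad \int_0^\infty\|(1-A)H_t\|\,dt\le C\log N. \tag{3}$$

An event has *overwhelming probability* if it fails with probability $O(n^{-j})$ for every $j$. A property of the stationary state that has overwhelming probability also holds, in the same sense, throughout a time interval of length $n^2$, because the total jump rate is polynomial in $n$.

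**Lemma 1.** *Let $N\le n$ and $z(t)=\int_0^te^{-(t-r)/2N^2}H_{t-r}\,dM(r)$. With overwhelming probability, $|z|\le n^{-1/2}(\log n)^{5/4}$ at all sites and all $t\le n^2$.*

*Proof.* For fixed $(t,x)$, $z$ is the final value of a martingale with jumps at most $2/n$. By (2) its predictable variance is at most $Cn^{-1}\log N$. Bernstein's inequality bounds the probability of exceeding half the stated value by $\exp(-c(\log n)^{3/2})$. Take a union bound over sites and a time grid of mesh $n^{-10}$. With overwhelming probability no grid interval contains more than $\log n$ jumps, so intermediate times are covered. ∎

We next recall the limiting object. Let $\Gamma$ be the Gaussian field on the unit torus with covariance $(1-\Delta)^{-1}$. For $\lambda>0$ the $\Phi^4_2$ measure is
$$\nu_{\lambda,\mu}(d\Phi)\propto\exp\Big(-\int\Big[\tfrac\lambda4:\!\Phi^4\!:-\tfrac{1+\mu}2:\!\Phi^2\!:\Big]\Big)\Gamma(d\Phi),$$
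and its Langevin equation, with $\xi$ space-time white noise, is
$$\partial_t\Phi=\Delta\Phi+\mu\Phi-\lambda:\!\Phi^3\!:+\sqrt2\,\xi. \tag{4}$$
Let $X$ be the stationary solution of $(\partial_t-\Delta+1)X=\sqrt2\,\xi$ restricted to the Fourier modes $|k|<K$. Its variance is $c_K=\sum_{|k|<K}(1+4\pi^2|k|^2)^{-1}$. Put $:\!X^2\!:\,=X^2-c_K$ and $:\!X^3\!:\,=X^3-3c_KX$. We use two published facts, in which $\mathcal C^\alpha$ denotes the Hölder–Besov space.

**(F1)** For every $\kappa>0$, the fields $X$, $:\!X^2\!:$, $:\!X^3\!:$ converge as $K\to\infty$ in $\mathcal C^{-\kappa}$, locally uniformly in time and in every $L^p$ [13, Theorem 2.1 and Proposition 2.3].

**(F2)** With these limiting fields, (4) is solved by $\Phi=X+w$, where $w$ is the unique mild solution of
$$(\partial_t-\Delta+1)w=(1+\mu)(X+w)-\lambda\big(w^3+3Xw^2+3:\!X^2\!:w+:\!X^3\!:\big). \tag{5}$$
This defines a Markov process. Its unique invariant law is $\nu_{\lambda,\mu}$, and that law is reversible [12, 13, 14].

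## 3. Metropolis spin dynamics

Expanding (1), with $b_2=b^2+V$, gives
$$D=2(h-m)+2(b-1)h+2b\,m|h|-2b_2\,h|h|+O(|h|^3+|m|h^2). \tag{6}$$
For a uniform state and $b$ near $1$, the leading nonlinearity is $-2Vm|m|$. Mean-field theory therefore gives the magnetization exponent $1$ instead of $1/2$, and the hypothesis of [1] fails. We show that two-dimensional fluctuations turn this term into a cubic one.

For $k\in(-N/2,N/2]^2\cap\mathbb Z^2$, let $\hat A(k)=\frac12\sum_i\cos(2\pi k_i/N)$ and $\omega_k=4N^2(1-\hat A(k))\ge16|k|^2$. Define
$$s^2=\sum_k\frac{\hat A(k)^2}{1+\omega_k}=\frac{\log N}{2\pi}+O(1),$$
$$\lambda_n=\frac{16\,VN^2}{3s\sqrt{2\pi n}},\qquad \mu_n=4N^2(b-1)-6\lambda_ns^2. \tag{7}$$
The rescaled field is $\phi(t,x)=\frac12\sqrt n\,m_x(2N^2t)$, and $\phi(t,f)=N^{-2}\sum_x\phi(t,x)f(x)$.

**Theorem 1.** *Suppose that $V$ stays bounded away from $0$, $\lambda_n\to\lambda>0$ and $\mu_n\to\mu$. For smooth $f_i$ and times $t_i$, any finite family $\phi(t_i,f_i)$ converges in law, with all joint moments, to the corresponding family for the stationary solution of (4). In particular the stationary state converges to $\nu_{\lambda,\mu}$.*

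With $f=1$, the magnetization distribution, the rescaled susceptibility and Binder's cumulant converge to those of $\nu_{\lambda,\mu}$. Time-reversal symmetry is restored in the limit. The hypotheses mean that
$$N\asymp(n\log n)^{1/4},\qquad b-1\sim\frac{2V}{\pi}\sqrt{\frac{\log n}{n}}.$$

*Proof.* We have $s^2\asymp\log n$, $N^2/\sqrt n\asymp s$ and $N^2|b-1|\le Cs^2$. Call a random quantity *negligible* if, for every $j$, it is at most $s^{-j}$ with probability $1-O(s^{-j})$. For fields this is meant uniformly in space and on the time interval considered. Bounds below hold with such probability unless more is stated. Fix $T>0$.

Put $\psi=A\phi$, $\Delta_N=4N^2(A-1)$ and $S_t=e^{t(\Delta_N-1)}$. From now on $M$ and $z$ are rescaled like $\phi$. Then
$$d\phi=[(\Delta_N-1)\phi+F(\phi,\psi)]\,dt+dM,\qquad F=\phi+N^2\sqrt n\,[D-2(h-m)].$$
For $|\phi|,|\psi|\le10s^3$, (6) gives $F=F_0+O(n^{-1/3})$, where
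$$F_0(\phi,\psi)=\phi+4N^2(b-1)\psi+\frac{8N^2}{\sqrt n}\big[(\phi-\psi)|\psi|-V\psi|\psi|\big]. \tag{8}$$

**Step 1: $\max|\phi|\le s^3$ with overwhelming probability.**

By Lemma 1, $|z|\le Cs^{5/2}$. The difference $\tilde\phi=\phi-z$ is continuous in time and obeys
$$\partial_t\tilde\phi=(\Delta_N-1)\tilde\phi+F(\phi,\psi).$$
Let $a(t)=\max|\tilde\phi|$, and suppose $a\ge s^3/2$. By symmetry, assume the maximum is attained with positive sign. At that site $\psi\le\psi':=\tilde\phi+Az$, and $\Delta_N\tilde\phi=4N^2(\psi-\psi')$. Since $D$ increases in $h$,
$$\partial_t\tilde\phi\le F(\phi,\psi'),\qquad |\psi'-\phi|\le Cs^{5/2}.$$

For $0\le m\le1$ we have $\int e^{-2\beta m}d\rho\ge e^{-2bm}(1+cm^2)$ and $(1+m)e^{-2m}\ge1-m$. Hence $D(m,m)\le C|b-1|m-cm^2$. Also $|\partial_hD-2|\le C(|b-1|+m)$ for $m/2\le h\le2m$. Together these give
$$F(\phi,\psi')\le-cs\phi^2+Cs^{7/2}\phi\le-\phi^2\qquad(\phi\ge s^3/3). \tag{9}$$
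Thus $a'\le-a^2/2$ while $a\ge s^3/2$. Whatever its initial value, $a(1)\le s^3/2$. Stationarity gives the claim.

**Step 2: Gaussian noise.**

The up and down jumps at $x$ have rates $N^2n(1+O(|m_x|+|h_x|))$. Generate them by thinning independent Poisson point processes. Thinning the same points at the constant rate $N^2n$ defines $M^0_x=n^{-1/2}(P_x^+-P_x^-)$, with independent Poisson processes $P_x^\pm$.

Until the bound of Step 1 fails, $M-M^0$ has variance rate at most $CN^2s^3n^{-1/2}$. The proof of Lemma 1 shows that its convolution with $S$ is $O(n^{-1/5})$.

By the Komlós–Major–Tusnády theorem [15], a unit Poisson process $P$ can be coupled to a Brownian motion $W$ so that, for $R\ge2$,
$$\Pr\Big(\sup_{r\le R}|P(r)-r-W(r)|>C\log R+y\Big)\le Ce^{-cy}.$$
Apply this separately on $[-3,0]$ and on $[0,T]$. We obtain independent Brownian motions $W_x$ such that the increments of $M_x^0$ and $\sqrt2NW_x$ differ by at most $n^{-1/2}\log^2n$. The increments of $W$ after time $0$ are independent of everything before time $0$. By integration by parts and (3), convolution with $S$ enlarges the coupling error by at most $C\log N$.

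Extend $W$ independently to earlier times. Let $Z$ be the stationary solution of $dZ=(\Delta_N-1)Z\,dt+\sqrt2N\,dW$. Its mode $k$ has variance $(1+\omega_k)^{-1}$, so $\operatorname{Var}(AZ)=s^2$ and $|Z|\le s^3$. On $[-3,T]$ we have shown
$$\phi=Z+v+O(n^{-1/5}),\qquad v(t)=S_{t+3}(\phi-Z)(-3)+\int_{-3}^tS_{t-r}F\,dr. \tag{10}$$
Here $|v|\le3s^3$ and $|F|\le s^C$. By (2), $v(t,\cdot)$ is $s^C$-Lipschitz on the unit torus for $t\ge-2$.

**Step 3: averaging the short wavelengths.**

Let $K=\exp((\log s)^2)$. Then $1/K$ is negligible, $K=n^{o(1)}$ and $c_K=O(\log^2s)$. Split $Z=Z^<+Z^>$ into the modes $|k|<K$ and the rest.

Let $X$ be the field of Section 2, driven by the same Brownian modes as $Z^<$. It is independent of $Z^>$. Since $\omega_k=4\pi^2|k|^2+O(K^4/N^2)$ for $|k|<K$, the differences $Z^<-X$ and $AZ^<-X$ are negligible. So is $Av-v$. Standard Gaussian supremum bounds give $|X|\le s^{1/20}$.

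Define, for real $y$ and $a$,
$$\bar F(y)=E\,F_0(Z^>_x+y,\,AZ^>_x+y),$$
$$G(t,x,a)=F_0(Z^>+X+a,\,AZ^>+X+a)-\bar F(X+a).$$
Up to a negligible error, $F=\bar F(X+v)+\mathcal E$, where $\mathcal E(t,x)=G(t,x,v(t,x))$. We claim that $\int_{-2}^tS_{t-r}\mathcal E\,dr$ is negligible.

Fix $t$, a number $|a|\le4s^3$ and a set $Q$ of sites. Given $X$, the sum $N^{-2}\sum_QG$ is a centered function of $Z^>(t)$. Its squared gradient has mean at most $s^CN^{-2}$, and the covariance matrix of $Z^>(t)$ has norm at most $N^2/K^2$. The Gaussian Poincaré inequality gives
$$E\Big|N^{-2}\sum_{x\in Q}G(t,x,a)\Big|^2\le s^CK^{-2}. \tag{11}$$

Now fix $j$. Cut the torus into squares $Q$ of side $\ell\asymp s^{-j}$, and let $a$ run through a grid of mesh $\ell$ in $[-4s^3,4s^3]$. There are at most $s^C\ell^{-3}$ pairs $(Q,a)$. By (11) and Markov's inequality,
$$\Xi=\int_{-2}^T\sum_{Q,a}\Big|N^{-2}\sum_QG(t,x,a)\Big|\,dt$$
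is negligible. On each square, $v(t,\cdot)$ is within $s^C\ell$ of one grid value, and $G$ is $s^C$-Lipschitz in $a$. Therefore
$$\int_{-2}^T\sum_Q\Big|N^{-2}\sum_Q\mathcal E\Big|\,dt\le s^C\ell+\Xi.$$

Let $P_r=e^{r(\Delta-1)}$ be the continuum heat semigroup. Comparing Fourier series shows that, for $r\ge1/K$, the kernels $N^2S_r$ and $P_r$ differ by $O(K^C/N)$. For $r\ge\ell^{1/3}$, the kernel $N^2S_r$ is thus at most $C\ell^{-1/3}$ and varies by at most $C\ell^{1/2}$ over a square. For smaller $r$ use $|\mathcal E|\le s^C$. This yields
$$\Big|\int_{-2}^tS_{t-r}\mathcal E\,dr\Big|\le s^C\ell^{1/3}+C\ell^{-1/3}\Xi .$$
The exponent $C$ does not depend on $j$, so the claim follows.

Extend $v$ to be constant on lattice cells, and set
$$w(t)=P_{t+2}\,v(-2)+\int_{-2}^tP_{t-r}\bar F(X+v)\,dr .$$
The claim and the kernel comparison show that $w-v$ is negligible. Times below $1/K$ are handled by $|\bar F|\le s^C$ and the Lipschitz bound on $v(-2)$. Hence
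$$(\partial_t-\Delta+1)w=\bar F(X+w)+\text{negligible}. \tag{12}$$

**Step 4: the averaged drift is cubic.**

By Gaussian integration by parts, the term $(\phi-\psi)|\psi|$ in (8) has mean bounded in absolute value by the modulus of
$$\operatorname{Cov}\big((1-A)Z^>,AZ^>\big)=\frac1{4N^2}\sum_{|k|\ge K}\hat A(k)\Big(1-\frac1{1+\omega_k}\Big).$$
Since $\sum_k\hat A(k)=0$, this is $O((K^2+\log N)/N^2)$, which is negligible.

For a standard normal $\eta$, three differentiations give
$$E(y+\eta)|y+\eta|=\frac4{\sqrt{2\pi}}\Big(y+\frac{\Theta(y)}6\Big),$$
where $\Theta'''=6e^{-y^2/2}$ and $\Theta(0)=\Theta'(0)=\Theta''(0)=0$. Thus $\Theta$ is odd, $\Theta(y)=y^3+O(|y|^5)$, and $\Theta(y)\ge c\min(y^3,y^2)$ for $y\ge0$.

Let $s_>^2=\operatorname{Var}(AZ^>)$, which equals $s^2-c_K$ up to a negligible error. For $|y|\le10s^3$, again up to a negligible error,
$$\bar F(y)=\big[1+4N^2(b-1)-6\lambda_nss_>\big]y-\lambda_nss_>^2\,\Theta(y/s_>).$$
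Since $6ss_>=6s^2-3c_K+O(c_K^2/s^2)$, we obtain
$$\bar F(y)\le-cy^2\qquad(s^{1/20}\le y\le10s^3), \tag{13}$$
$$\bar F(y)=(1+\mu_n)y-\lambda_n(y^3-3c_Ky)+O(1/s)\qquad(|y|\le s^{1/10}). \tag{14}$$

The function $\bar F$ is odd. By (12), (13) and the maximum principle, $|w|\le2s^{1/20}+C/(t+2)$. So (14) applies on $[-1,T]$. There $w$ solves (5), with parameters $\lambda_n,\mu_n$ and a forcing term $O(1/s)$.

**Step 5: a bound uniform in $n$.**

We use a maximum-principle argument in the spirit of [16]. Let $\kappa=1/10$, and let $R-1$ be the largest $\mathcal C^{-\kappa}$ norm of $X$, $:\!X^2\!:$, $:\!X^3\!:$ on $[-1,T]$. By (F1), all moments of $R$ are bounded. The equation has the form
$$(\partial_t-\Delta)w=-\lambda_nw^3+Y_0+Y_1w+Y_2w^2,\qquad \|Y_i\|_{-\kappa}\le CR .$$

Suppose $\|w(t_0)\|_\infty\le a$ with $a\ge a_0:=C_0R^2$, and put $t_a=\varepsilon a^{-2}$. On $[t_0,t_0+t_a]$ use the norm
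$$\sup_t\big(\|w(t)\|_\infty+(t-t_0)^\kappa\|w(t)\|_{2\kappa}\big).$$
Suppose this norm is at most $C_1a$. The cubic term then contributes at most $C\varepsilon a$ to Duhamel's formula. Heat smoothing and the inequality $\|Yf\|_{-\kappa}\le C\|Y\|_{-\kappa}\|f\|_{2\kappa}$ bound the contribution $w_Y$ of the $Y$ terms by
$$CRa^2t_a^{1-3\kappa/2}\le CRa^{3\kappa}.$$
Choose $\varepsilon$ small and then $C_0$ large. A continuity argument shows that the norm does stay below $C_1a$.

Next, $(\partial_t-\Delta)(w-w_Y)=-\lambda_nw^3$. So $\|w-w_Y\|_\infty$ decreases at rate at least $ca^3$ while it exceeds $a/2$. It follows that
$$\|w(t_0+t_a)\|_\infty\le(1-c\varepsilon)a+CRa^{3\kappa}\le(1-c\varepsilon/2)a .$$
Iterate this from $t_0=-1$. The times $t_a$ form a geometric series, so the level $a_0$ is reached within time $Ca_0^{-2}\le1/4$. After that $\|w\|_\infty\le C_1a_0$.

The local estimate now gives $\|w\|_{2\kappa}\le CR^C$ on $[-1/2,T]$. By parabolic smoothing, $w$ lies in a compact subset of $C([0,T];\mathcal C^{2\kappa})$ that depends only on $R$.

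**Step 6: the limit.**

By (F1) and Step 5, $(X,:\!X^2\!:,:\!X^3\!:,w)$ is tight, and every limit point satisfies (5). By Step 2, its value at time $0$ is independent of the later noise. Hence the limit $\Phi=X+w$ is the Markov process of (F2).

The field $\phi$ differs from $X+w+Z^>$ by a negligible term, and $\operatorname{Var}Z^>(t,f)\le\|f\|_\infty^2K^{-2}$. Thus $\phi(t,f)$ converges to $\Phi(t,f)$ along the subsequence. The law of $\Phi(t)$ does not depend on $t$, because $\phi$ is stationary. By (F2) it is $\nu_{\lambda,\mu}$, so the whole sequence converges.

For the moments, fix $j$. Outside an event of probability $O(s^{-j})$,
$$|\phi(t,f)|\le CR^C+|Z^>(t,f)|.$$
On that event we still have $|\phi|\le s^3$, except with probability $O(n^{-j})$, and always $|\phi|\le\sqrt n$. Since $j$ is arbitrary, all moments are bounded. ∎

## 4. Metropolis bond dynamics

In the bond version the field $y$ fluctuates even when $h=0$. The kink in the Metropolis rate converts these fluctuations into a cusp in the effective potential. We return to the original time scale, write $\langle\cdot\rangle$ for the spatial average, and put $\bar m=\langle m\rangle$.

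**Theorem 2.** *Suppose that the variance of $\rho$ tends to $V>0$, $N^2n^{-1/3}\to L\in(0,\infty)$ and $n^{2/3}(b-1)\to\theta$. Then $u=n^{1/3}\bar m$ converges in law, with all moments, to the density proportional to $e^{-LI(u)}$, where*
$$I(u)=\frac{u^4}{12}-\frac{\theta u^2}2+\frac{V|u|}4 .$$

Put $u_*=(3V/2)^{1/3}$ and $\theta_*=u_*^2/2$. For $\theta<\theta_*$ the only global minimum of $I$ is $0$. At $\theta_*$ there are three, namely $0$ and $\pm u_*$. For $\theta>\theta_*$ there are two, of modulus greater than $u_*$. So as $L\to\infty$ the magnetization jumps at $\theta_*$.

For any $p\in(0,1)$ we can choose $\theta\to\theta_*$ as $L\to\infty$ so that the outer peaks have total weight $p$. Binder's cumulant $1-Eu^4/3(Eu^2)^2$ then tends to $1-1/(3p)$, so it is unbounded below. For every equilibrium Ising ferromagnet in zero field it is nonnegative, by the Lebowitz inequality [17].

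*Proof.* Write $Y\prec a$, or $Y=O_\prec(a)$, if for each $\epsilon>0$ we have $|Y|\le n^\epsilon a$ with overwhelming probability. For fields this is meant uniformly in $x$. All quantities below are polynomially bounded, so such bounds pass to expectations. We write $\theta$ and $V$ also for their values at finite $n$.

The field $y$ has mean $bh$, variance $V/4n$ and sub-Gaussian tails on the scale $n^{-1/2}$. Put $\zeta=m-h$. Then
$$D=E\big[(1+e^{-2|y|})(\tanh y-m)\big]=-\gamma(h)\zeta+k(h)+r(h),$$
where
$$\gamma=1+Ee^{-2|y|},\qquad k=\gamma\,(\tanh bh-h),$$
$$r=\operatorname{Cov}(e^{-2|y|},\tanh y)+\gamma\,(E\tanh y-\tanh bh).$$
Extend $\gamma$ by linear interpolation. It is uniformly Lipschitz, as one sees by changing one neighbor at a time. Moreover $1\le\gamma\le2$, $2-\gamma\le C(|h|+n^{-1/2})$ and $r=O(1/n)$.

If $|h|\ge n^{-0.45}$, then $y$ has the sign of $h$ with overwhelming probability. Taylor expansion then gives
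$$\gamma=1+e^{-2b|h|}+O(1/n),\qquad r=-\frac V{2n}\operatorname{sgn}h+O\big(|h|/n+n^{-3/2}\big). \tag{15}$$

**Step 1: $m\prec n^{-1/4}$.**

Take $z\prec n^{-1/2}$ from Lemma 1 and put $\tilde m=m-z$. Let $a=\max|\tilde m|\ge n^{-1/4+\epsilon}$ be attained, say, with positive sign. At that site $h\le a+Az$ and $|h|\le2a$, so
$$\partial_t\tilde m=\gamma\,(\tanh bh-a-Az)+(2-\gamma)(z-Az)+r+\frac z{2N^2}$$
$$\le-ca^3+O_\prec\big(an^{-1/2}+n^{-5/6}\big).$$
The first term dominates. So $a$ falls below $n^{-1/4+\epsilon}$ within time $n$, and stationarity gives the claim.

**Step 2: $\delta:=m-\bar m\prec n^{-1/2}$.**

We have $\partial_t\tilde m=2(A-1)\tilde m+Q+z/2N^2$, with $Q=(2-\gamma)\zeta+k+r$. Apply Duhamel's formula on $[0,n]$. After projection by $\Pi$, the initial term is exponentially small.

Suppose $\zeta\prec a$. Then $Q\prec n^{-1/4}a+n^{-3/4}$. Since $\zeta=(1-A)m$, (3) gives $\zeta\prec n^{-1/2}+n^{-1/4}a$. Iterating,
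$$\zeta\prec n^{-1/2},\qquad Q\prec n^{-3/4}.$$

Now suppose $\delta\prec a$. Up to a spatial constant,
$$Q=(2-\gamma(\bar m))(1-A)\delta+O_\prec(n^{-1/2}a+n^{-1}).$$
Apply the second bound of (3) to the first term and the first bound to the rest. Since $N^2\asymp n^{1/3}$, we get $\delta\prec n^{-1/2}+n^{-1/6}a$. Iterating proves the claim.

**Step 3: the generator on functions of $u$.**

Let $\mathcal L$ be the generator. The variable $u$ makes jumps $\pm2n^{-2/3}N^{-2}$ at total rate $nN^2(1+O_\prec(n^{-1/4}))$. For smooth $J$,
$$n^{2/3}\mathcal LJ=n\langle D\rangle J'+\Big(\frac2L+o(1)\Big)J''+O\big(n^{-1}|J'''|\big), \tag{16}$$
with $J'''$ maximized within one jump of $u$. Since $\langle\zeta\rangle=0$, Step 2 gives $\langle\gamma\zeta\rangle\prec1/n$. Hence
$$n\langle D\rangle=-\tfrac23u^3\big(1+O_\prec(n^{-1/6})\big)+O_\prec(1+|u|).$$
The identity $E\mathcal LJ=0$ with $J=u^{2j}$ now gives $Eu^{2j+2}\le n^{o(1)}$ for all $j$. So $u\prec1$ and $n\langle D\rangle\prec1$.

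Let $\ell=n^{-1/12}$. Take $J$ convex, with $J''=1$ on $[-\ell,\ell]$, $|J'|\le2\ell$ and $|J'''|\le C/\ell$. Then (16) gives
$$\Pr(|u|\le\ell)\le n^{o(1)}\ell. \tag{17}$$
When $|u|>\ell$, Step 2 shows that every $h_x$ has the sign of $u$ and satisfies $|h_x|\ge n^{-0.45}$. By (15),
$$n\langle D\rangle=-2I'(u)+2n\operatorname{sgn}(u)\langle h\zeta\rangle+O_\prec(n^{-1/6}). \tag{18}$$

**Step 4: the term $\langle h\zeta\rangle$ averages out.**

We use a perturbed test function. Let $\chi=\langle mh\rangle-\bar m^2=\langle\delta A\delta\rangle\prec1/n$. Because $A$ has zero diagonal, $\mathcal L\langle mh\rangle=2\langle hD\rangle$. With $D=-2\zeta+Q$ this gives
$$\mathcal L\chi=2\langle(h-\bar m)D\rangle+O\big(n^{-1}N^{-2}\big)=-4\langle h\zeta\rangle+O_\prec(n^{-5/4}).$$

Fix a smooth $J$ whose derivatives grow polynomially. Let $\tilde J$ be $J'\operatorname{sgn}u$ with the sign smoothed on $[-\ell,\ell]$, and expand $E\mathcal L(\chi\tilde J)=0$. By (16), $\chi\mathcal L\tilde J\prec n^{-5/3}\ell^{-2}$. The jumps of $\chi$ are $\prec n^{-3/2}N^{-2}$, so the cross term is $\prec n^{-3/2}\ell^{-1}$. Therefore $nE[\tilde J\langle h\zeta\rangle]\to0$.

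Combining this with (16), (17) and (18),
$$E\big[-I'(u)J'(u)+L^{-1}J''(u)\big]\to0. \tag{19}$$
The choice $J=u^{2j}$ shows that all moments of $u$ are bounded. The convex test function of Step 3, now with fixed $\ell$, shows that no limit law has an atom at $0$. So (19) passes to any limit law $\pi$, and says that $\pi'=-LI'\pi$ in the sense of distributions. Hence $\pi\propto e^{-LI}$. ∎

## 5. Glauber dynamics and comparison with equilibrium

For the Glauber dynamics, replace (7) by the following, where $b_3=\int\beta^3d\rho$.

| Version | $\lambda_n$ | $\mu_n$ |
|---|---|---|
| spin | $16b_3N^2/3n$ | $4N^2(b-1)-3\lambda_ns^2$ |
| bond | $16N^2/3n$ | $4N^2(b-1)-VN^2/n-3\lambda_ns^2$ |

**Theorem 3.** *If $\lambda_n\to\lambda>0$ and $\mu_n\to\mu$, the conclusion of Theorem 1 holds for both Glauber dynamics, for any $V\ge0$.*

*Proof.* Here $N^2\asymp n$, $N^2|b-1|\le Cs^2$ and $D=2(E\tanh y-m)$. Beyond these scales and $g=1+O(|h|)$, the proof of Theorem 1 used the rates only through (8), (9), (13), (14) and the monotonicity of $D$ in Step 1.

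In the spin version $D$ increases in $h$. The bound $\tanh x\le x-cx^3$ on $[0,2B]$ gives (9). In place of (8) we have
$$F_0=\phi+4N^2(b-1)\psi-\lambda_n\psi^3.$$
Since $E(y+AZ^>)^3=y^3+3s_>^2y$, formula (14) holds with negligible error for all $|y|\le10s^3$. This implies (13).

In the bond version, Taylor expansion gives
$$E\tanh y=\tanh bh-\frac{Vbh}{4n}+O\big(|h|^3/n+n^{-2}\big).$$
So $F$ differs from its value for the single bath $\delta_b$ by $O(1+|\psi|)$. This does not affect Step 1, where $|\psi|\le2\phi$ at the maximum. For $|\psi|\le10s^3$ the difference is $-VN^2\psi/n$ up to a negligible error, which produces the extra term in $\mu_n$. ∎

The case $V=0$ is the equilibrium Ising model on the same graph, where we recover the analogue of [9, 10]. Theorems 1 and 3 thus show that the equilibrium model and three of the four non-equilibrium dynamics have identical finite-size scaling functions in the limit.

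The scales on which they reach this limit differ. The equilibrium model needs $N\asymp n^{1/2}$ and $b-1\sim(\log n)/\pi n$. The Metropolis spin dynamics needs only $N\asymp(n\log n)^{1/4}$, and its quartic coupling is proportional to $V$. That coupling is produced entirely by the competition between the baths.

## 6. Many-temperature model

We first identify the temperature variable of the limit. With cutoff $K$, the bare action of $\nu_{\lambda,\mu}$ is
$$\int\Big[\tfrac12|\nabla\Phi|^2+\tfrac\lambda4\Phi^4-\tfrac12(\mu+3\lambda c_K)\Phi^2\Big],\qquad c_K=\frac{\log K}{2\pi}+\text{const}+o(1).$$
Dilate lengths by $\sqrt\lambda$. The coupling becomes $1$, the torus has side $\sqrt\lambda$, and the cutoff becomes $K'=K/\sqrt\lambda$. The coefficient of $-\Phi^2/2$ becomes $\tau+\frac3{2\pi}\log K'+\text{const}+o(1)$, where
$$\tau=\frac\mu\lambda+\frac3{4\pi}\log\lambda .$$
Thus $\sqrt\lambda$ is the system size and $\tau$ is the reduced inverse temperature. The theory has a phase transition [18], and by the Griffiths inequalities order sets in at a single value $\tau_c$. In the scaling limit, the conjecture of [3] says that mixing baths with $\tau=\tau_c$ gives $\tau=\tau_c$.

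Consider the Metropolis spin dynamics with $\rho=\sum_ip_i\rho_i$ and fixed weights $p_i>0$. Assume that each $\rho_i$ is of one of two kinds, with at least one of the first kind:

- it satisfies the hypotheses of Theorem 1, with limiting variance $V_i>0$ and a common value $\tau$;
- it is a single bath with $\beta=1+O(n^{-1}\log n)$, so that $V_i=0$. This range contains the equilibrium critical window.

**Corollary 4.** *The mixture satisfies the hypotheses of Theorem 1, with*
$$\tau_{\rm mix}=\tau-\frac3{4\pi}\sum_iq_i\log\frac{q_i}{p_i},\qquad q_i=\frac{p_iV_i}{\sum_jp_jV_j}.$$
*In particular $\tau_{\rm mix}<\tau$ unless all $V_i$ are equal.*

*Proof.* The means of the $\rho_i$ are $1+O(s/\sqrt n)$, so the variance of the mixture is the weighted mean of their variances plus $O(s^2/n)$. By (7), $\lambda=\sum p_i\lambda_i$ and $\mu=\sum p_i\mu_i$, with $\lambda_i$ proportional to $V_i$.

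Baths of the second kind have $\lambda_i=\mu_i=0$. The others have $\mu_i=\lambda_i(\tau-\frac3{4\pi}\log\lambda_i)$. Substituting, and using $\lambda_i/\lambda=q_i/p_i$, gives the formula. The sum is a relative entropy, so it is positive unless $q=p$. ∎

The displacement does not depend on the system size or on the value of $\tau_c$. The three-temperature model of [3] gives weight $2/3$ to a critical pair and $1/3$ to the equilibrium critical temperature. In our limit it lies on the hot side of the transition, by exactly $\frac3{4\pi}\log\frac32$.

## 7. Conclusions

At large coordination number, the universality observed in [3] for the Metropolis spin dynamics is a theorem. The stationary state has the same scaling limit as the equilibrium model, for any bounded distribution of temperatures with nonzero spread, and despite a non-analytic mean-field drift. The two Glauber dynamics share this limit.

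Up-down symmetry alone does not give Ising finite-size behavior. The Metropolis bond dynamics develops coexisting peaks and a Binder cumulant that no equilibrium ferromagnet can have. Mixtures of critical baths miss the critical point by an explicit relative entropy.

All of these results are limits as $n\to\infty$. They do not settle the case $n=1$. We identify the limit with the equilibrium one but do not compute its exponents. For the bond dynamics we prove the first-order finite-size law on lattices of side $n^{1/6}$; a discontinuity on the infinite lattice at fixed $n$ is not proved. The Swendsen–Wang spin dynamics is not treated.
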